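\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{obs}[thm]{Observation}
\newtheorem{conditions}[thm]{Conditions}
\numberwithin{equation}{section}
\newenvironment{oldresult}[1]{\par\medskip\noindent\textbf{#1}\itshape\ }{\par\medskip}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Li}{\mathrm{Li}_2}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}

\title{Primes in the Moduli of Single-Sum\\ Rogers-Ramanujan Type Identities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The moduli in Slater's list of Rogers-Ramanujan type identities, like the orders of
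Ramanujan's mock theta functions, involve no prime larger than $7$. An arithmetic reason
for this is given. Suppose that a single $q$-hypergeometric sum with positive terms is an
infinite product, a modular form, or a mock theta function. We bound the primes which
divide the denominator of its central charge but do not divide its bases. The number of
$q$-factorials, their arguments, and the quadratic exponent are arbitrary. For a class of
series which contains Slater's and allows arbitrarily large bases, the bound is exactly
$7$. In general it depends only on which primes divide the bases.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

\subsection{Which identities can exist?}
The products in Slater's list of 130 identities~\cite{slater} have many different moduli,
among them $27$, $36$ and $64$. Every one is composed of the primes $2,3,5,7$. For larger
primes one has identities with several summations, such as the Andrews-Gordon
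identities~\cite{ag} and the identities of Andrews for the modulus $11$~\cite{mod11}.
Three kinds of work bear on the question of which \emph{single}-sum identities exist.

\begin{enumerate}
\item \emph{Constructions.} Identities have been produced by Bailey pairs~\cite{slater}
and by computer search~\cite{msz}. Sills~\cite{sills} gave polynomial versions of Slater's
identities, and took the uniform success of his method as a sign that some general theory
lies behind the list. Constructions, however, cannot show that an identity is impossible.

\item \emph{Asymptotics at $q=1$.} Richmond and Szekeres~\cite{rs} and Loxton~\cite{loxton}
derived dilogarithm identities from series-product identities; see also~\cite{lewin}.
Further terms of the asymptotic expansion determine all modular Nahm sums of rank one
(Terhoeven and Zagier; see~\cite{zagier}) and of rank two
(Hakimoglu-Brown~\cite{hb1,hb2}). These arguments solve for a fixed list of parameters,
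so the number of $q$-factorials must be fixed in advance.

\item \emph{Asymptotics at roots of unity.} Calegari, Garoufalidis and Zagier~\cite{cgz}
proved that a modular Nahm sum gives a torsion element in a Bloch group. Their theorem
does not bound the order of that element.
\end{enumerate}

We begin with the third approach, and then bound the order by a counting argument which
does not depend on the number of $q$-factorials.

\subsection{Statement of results}
Write $(x;q)_j=\prod_{t=0}^{j-1}(1-xq^t)$. A \emph{positive one-fold series} is a series
\begin{equation}\label{series}
 \phi(q)=Q_0(q)+\sum_{j=0}^\infty q^{bj^2+b'j}\,Q(q,q^j)
   \prod_{i=1}^r (q^{a_i};q^{k_i})_j^{\,\epsilon_i},
\end{equation}
where $2b$, $a_i$, $k_i$ are positive integers, $b+b'\in\Z$, $\epsilon_i=\pm1$,
$Q_0\in\Q(q)$, and $Q\in\Q(q)[y]$ satisfies $Q(q,q^j)\geqq0$ for all $j$ and all $q$ in
some interval $(q_0,1)$. Factors $(-q^a;q^k)_j=(q^{2a};q^{2k})_j/(q^a;q^k)_j$ and
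$(q^a;q^k)_{lj}$ are included. So are shifted subscripts, after finitely many terms are
moved into $Q_0$. Thus (\ref{series}) covers every series of~\cite[Theorem 2.2]{sills}
which has no factor $(-1)^j$.

Call the $k_i$ the \emph{bases}, and let $\mu_k=\sum_{k_i=k}\epsilon_i$. Put
\begin{gather*}
 g=\gcd\{k:\mu_k\ne0\},\qquad N=\mathrm{lcm}\{k/g:\mu_k\neq0\},\\
 C(y)=\prod_{\mu_k\neq0}(1-y^{k/g})^{\mu_k}.
\end{gather*}
The \emph{central charge} $c$ of $\phi$ is defined by
\begin{equation}\label{cdef}
 \lim_{h\to0^+}h\log|\phi(e^{-h})|=\frac{\pi^2c}{6}.
\end{equation}
For a \emph{periodic product}, that is, a finite product of factors
$(q^a;q^k)_\infty^{\pm1}$, each factor contributes $\mp1/k$ to $c$. For example, the product
\begin{equation}\label{gordon}
 \frac{(q^i,q^{M-i},q^M;q^M)_\infty}{(q;q)_\infty}\qquad(0<i<M)
\end{equation}
has $c=1-3/M$. The modulus is therefore visible in the denominator of $c$.

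\begin{thm}\label{main}
Let $\phi$ be a positive one-fold series with central charge $c>0$. Suppose that $\phi$
is a periodic product or, up to a rational power of $q$, a modular form for a congruence
subgroup or a mock theta function. More generally, $\phi$ may be of modular type in the
sense of \S\ref{modtype}. Let $n$ be the largest divisor of the denominator of $gc$ which
is prime to $6N$.
\begin{enumerate}
\item[\textup{(i)}] If all poles of $C$, or all zeros of $C$, lie in $\{1,-1\}$, then
$n\in\{1,5,7\}$.
\item[\textup{(ii)}] If $N=2^\alpha3^\beta$, then every prime factor of $n$ is $5$ or $7$,
except possibly $13$ when $9\mid N$ and $17$ when $32\mid N$.
\item[\textup{(iii)}] In all cases, $n$ is bounded by an explicit constant which depends
only on the set of primes dividing $N$.
\end{enumerate}
\end{thm}

Part (i) permits any bases at all on one side of the fraction bar. Its hypothesis on $C$
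holds throughout Slater's list (see the Appendix), and all three values of $n$ occur there.

\begin{cor}\label{cor}
Suppose that $M$ has a prime factor $p\geqq11$. Then the product \textup{(\ref{gordon})}
is not equal to any positive one-fold series with bases prime to $p$ which satisfies the
hypothesis of \textup{(i)} or has $N\mid48$.

Moreover, let $\cP$ be a finite set of primes. There are only finitely many primes $M$ for
which \textup{(\ref{gordon})} equals a positive one-fold series whose bases are composed
of primes in $\cP$.
\end{cor}

\subsection{Overview of this work}
The necessary facts on $q$-factorials and the Bloch group are collected in \S\ref{back}.

In \S\ref{analytic}, the largest terms of the series are used to define an algebraic
number $w$. We show that if a prime $p$ divides $n$, then $\Q(w)$ contains
$\cos(2\pi/p)$. This section adapts the methods of~\cite{cgz} and~\cite{gz} to the
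series~(\ref{series}).

The new step is in \S\ref{count}. Let $d$ be the degree of $w$ over $\Q(\cos(2\pi/p))$.
Reduction modulo $p$ shows that $C$ has at least $(p-3)d/2$ distinct zeros and poles.
Kronecker's theorem on roots of unity shows that in case (i) it has at most $2d$.
Hence $p\leqq7$.

The proof of Theorem~\ref{main} is completed in \S\ref{proofs}. Mock theta functions and
the cases which remain open are discussed in \S\ref{remarks}. The Appendix records the
data for Slater's list.

\section{Background Material}\label{back}
Throughout, $\zeta_m=e^{2\pi i/m}$, logarithms and powers take their principal values,
and $h\to0^+$.

\subsection{$q$-Factorials near roots of unity}
Let $\Li(x)=\sum_{l\geqq1}x^l/l^2$. For a primitive $m$th root of unity $\eta$, put
\[ D_\eta(x)=\prod_{t=1}^{m-1}(1-\eta^tx)^t,\qquad
   D_\eta(x)^{1/m}=\prod_{t=1}^{m-1}(1-\eta^tx)^{t/m}. \]
Shifting the index $t$ gives, for $|x|<1$ and $s\geqq0$,
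\begin{equation}\label{shift}
 D_\eta(\eta^sx)^{1/m}=D_\eta(x)^{1/m}\,(x;\eta)_s\,(1-x^m)^{-s/m}.
\end{equation}

We need the following expansion (cf.~\cite{gz}), which is uniform for $x$ in compact
subsets of $|x|<1$:
\begin{equation}\label{qfac}
 (xe^{-ah};\eta e^{-kh})_\infty\sim
 \exp\Big(-\frac{\Li(x^m)}{km^2h}\Big)
 \frac{(1-x^m)^{\frac12-\frac a{km}}}{D_\eta(x)^{1/m}}
 \Big(1+\sum_{i\geqq1}B_i(x)h^i\Big).
\end{equation}
Here $B_i\in\Q(\eta)(x)$ has no poles in $|x|<1$.

\begin{proof}
The logarithm of the left side is
$-\sum_{l\geqq1}x^le^{-ahl}/\big(l(1-\eta^le^{-khl})\big)$. Expand each term in powers of
$hl$. The Taylor remainders grow at most polynomially in $l$, so they may be summed. Up to
$O(h)$, the terms with $m\mid l$ contribute
\[ -\frac{\Li(x^m)}{km^2h}+\frac1m\Big(\frac12-\frac ak\Big)\log(1-x^m). \]
For the other terms, $1/(1-\eta^l)=-m^{-1}\sum_{t=1}^{m-1}t\eta^{lt}$, so they contribute
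\[ -\frac1m\sum_{t=1}^{m-1}t\log(1-\eta^tx)+\frac{m-1}{2m}\log(1-x^m). \]
For $i\geqq1$ the coefficient of $h^i$ is $\sum_l u_l\,l^{i-1}x^l$, where $u_l\in\Q(\eta)$
is periodic in $l$. This is a rational function of $x$.
\end{proof}

\subsection{Functions of modular type}\label{modtype}
We say that $\phi$ is of \emph{modular type} if it satisfies the following.

\begin{conditions}\label{cond}\hfil
\begin{enumerate}
\item The limit (\ref{cdef}) exists and $c\in\Q$.
\item There are $A\in\C^\times$ and a positive integer $M$ such that, for every large
prime $m\equiv1\pmod M$,
\[ \phi(\zeta_me^{-h})\sim A\,\rho_m\,h^{\kappa_m}\exp\Big(\frac{\pi^2c}{6m^2h}\Big) \]
with $\kappa_m\in\Q$ and $0\neq\rho_m\in\Q(\zeta_{Mm^2},m^{1/M})$.
\end{enumerate}
\end{conditions}
The integer $M$ may be replaced by any multiple. Hence products and quotients of functions
of modular type are again of modular type.

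\begin{prop}\label{examples}
Periodic products are of modular type. So is $\phi$ if it grows exponentially as $q\to1^-$
and, for some $\kappa\in\Q$, the function $q^\kappa\phi(q)$ is a weakly holomorphic modular
form for a congruence subgroup or a mock theta function.
\end{prop}

\begin{proof}
Let $m\equiv1\pmod k$. Then $(q^a;q^k)_\infty$ is $(q^{ma};q^k)_\infty$ times a nonzero
polynomial in $\Z[q]$. At $q=\zeta_me^{-h}$, with $\eta=\zeta_m^k$ and $\delta=kmh$,
\[ (q^{ma};q^k)_\infty=\prod_{t=0}^{m-1}(\eta^te^{-(a/k+t/m)\delta};e^{-\delta})_\infty. \]
For $\alpha>0$ and a root of unity $x\ne1$, we have the classical estimates
\begin{align*}
 (e^{-\alpha\delta};e^{-\delta})_\infty&\sim
   \sqrt{2\pi}\,\Gamma(\alpha)^{-1}\delta^{1/2-\alpha}e^{-\pi^2/(6\delta)},\\
 (xe^{-\alpha\delta};e^{-\delta})_\infty&\sim(1-x)^{1/2-\alpha}e^{-\Li(x)/\delta}.
\end{align*}
They give
\[ (q^{ma};q^k)_\infty\sim\frac{\sqrt{2\pi}\,(km^2h)^{1/2-a/k}}{\Gamma(a/k)\,D_\eta(1)^{1/m}}
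   \exp\Big(-\frac{\pi^2}{6km^2h}\Big). \]
Pairing $t$ with $m-t$ shows that $|D_\eta(1)^{1/m}|=\sqrt m$. Also
$\arg(1-\eta^t)\in\frac{\pi}{2m}\Z$. Hence
\begin{equation}\label{D1}
 D_\eta(1)^{1/m}\in\Q(\zeta_{4m^2},\sqrt m),
\end{equation}
and Conditions~\ref{cond} hold with $M=4k$ and $c=-1/k$.

Now let $f(\tau)=q^\kappa\phi(q)$ with $q=e^{2\pi i\tau}$. Let $\hat f$ be $f$ in the modular
case, and the completion of $f$ in the mock case~\cite{bourbaki}. Then $\hat f$ transforms
with some weight $k\in\frac12\Z$ under a principal congruence subgroup of level $M$, with
a multiplier of finite order. The difference $\hat f-f$ grows at most polynomially on
vertical approach to a rational point. At each cusp, $\hat f$ is a Laurent series in
$q^{1/M}$ plus a term of polynomial growth.

Put $f_1(\tau)=(\tau+1)^{-k}\hat f\big(\tau/(\tau+1)\big)$. Exponential growth at $q=1$ means
that $f_1(\tau)\sim A_1e^{-2\pi ic\tau/24}$ as $\mathrm{Im}\,\tau\to\infty$, with $A_1\neq0$
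and $c>0$ rational. For $m\equiv1\pmod M$,
\[ \hat f\Big(\frac{\tau}{m\tau+1}\Big)=\upsilon_m\,(m\tau+1)^kf_1(\tau), \]
where $\upsilon_m$ is a root of unity of bounded order. Take $\tau=-1/m+2\pi i/(m^2h)$. Then
$\tau/(m\tau+1)=1/m+ih/(2\pi)$ and $m\tau+1=2\pi i/(mh)$. Conditions~\ref{cond} follow after
$M$ is enlarged.
\end{proof}

\subsection{The Bloch group}
We use the Bloch group $B(K)$ of~\cite[Definition 1.1]{cgz}. Its elements are formal sums
$\sum n_i[X_i]$ with $\sum n_i\,X_i\wedge(1-X_i)=0$ in $\bigwedge^2K^\times$, taken modulo the
five-term relation. One has $[X]+[1/X]=0$. The Rogers dilogarithm
\[ \Lambda(X)=\Li(X)+\tfrac12\log X\log(1-X)\qquad(0<X<1) \]
extends to a homomorphism $B(\R)\to\R/\frac{\pi^2}6\Z$; see~\cite[Chapter II]{zagier}.

For odd $n$, let $F_n$ be the field generated by the numbers $\cos(2\pi/p^a)$, where $p^a$
runs over the prime powers dividing $n$. The next result combines theorems of Quillen,
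Borel, Suslin, Merkurjev-Suslin and Levine; see~\cite[\S VI.5]{weibel}
and~\cite[\S1.2]{cgz}.

\begin{oldresult}{Structure Theorem.}
Let $K$ be a number field. Then $B(K)$ is finitely generated, and $B(K)\to B(L)$ has finite
kernel for every finite extension $L/K$. If $K\subset\R$, the odd torsion of $B(K)$ is
naturally isomorphic to the odd torsion of $H^0(K,\Q/\Z(2))$.
\end{oldresult}

The Galois action on $\Q/\Z(2)$ is by the square of the cyclotomic character. The only
square roots of $1$ modulo an odd prime power are $\pm1$. This gives:

\begin{obs}\label{tors}
Let $K\subset\R$ be a number field, and let $\xi\in B(K)$ have odd order $n$. Then
$F_n\subset K$, and every automorphism of $K$ over $F_n$ fixes $\xi$.
\end{obs}

\begin{oldresult}{Theorem of Calegari, Garoufalidis and Zagier.}
\textup{\cite[Theorem 1.2 and \S2]{cgz}.}
Let $L$ be a number field and $\xi=\sum n_i[X_i]\in B(L)$. Let $m$ be a prime which is
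sufficiently large in terms of $L$, and let $\zeta=\zeta_m$. There is a class
$\mathcal R(\xi)\in L(\zeta)^\times/L(\zeta)^{\times m}$ with these properties.
\begin{enumerate}
\item The group $\Gal(L(\zeta)/L)=(\Z/m\Z)^\times$ acts on $\mathcal R(\xi)$ by $\chi^{-1}$,
where $\chi$ is the cyclotomic character.
\item The class $\mathcal R(\xi)$ equals
$\prod_i\big(D_\zeta(X_i^{1/m})/D_\zeta(1)\big)^{n_i}$ up to $m$th powers in
$L(\zeta,(L^\times)^{1/m})$.
\item If $\mathcal R(\xi)$ is trivial, then $\xi\in mB(L)$.
\end{enumerate}
\end{oldresult}

\section{From a Series to an Algebraic Number}\label{analytic}
In this section $\phi$ is a positive one-fold series of modular type with $c>0$. Our goal
is the following.

\begin{thm}\label{link}
There is an algebraic number $w\in(0,1)$ with $w^{2b/g}C(w)=1$ and the following property.
If $n>1$ divides the denominator of $gc$ and is prime to $6N$, then $F_n\subset\Q(w)$, and
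$w$ is not conjugate to $1/w$ over $F_n$.
\end{thm}

\subsection{The largest terms}
For $u\geqq0$ put
\[ V(u)=-bu^2+\sum_k\frac{\mu_k}k\Li(e^{-ku}),\qquad V_*=\max_{u\geqq0}V(u). \]

\begin{lem}\label{size}
Let $m$ be $1$ or a prime dividing no $k_i$. Let $q=\zeta_me^{-h}$ and $u=mjh$. Then,
uniformly in $j\geqq0$,
\[ \log\Big|q^{bj^2+b'j}\prod_i(q^{a_i};q^{k_i})_j^{\,\epsilon_i}\Big|
 =\frac{V(u)-V(0)}{m^2h}+O\big(u+\log(1/h)\big). \]
\end{lem}

\begin{proof}
Sort the factors $1-q^{a+kt}$ of $(q^a;q^k)_j$ according to the value $\omega$ of
$\zeta_m^{a+kt}$. Each $m$th root of unity $\omega$ gives a Riemann sum for
\[ \frac1{kmh}\int_0^{kjh}\log|1-\omega e^{-v}|\,dv. \]
The error is $O(\log(1/h))$. Indeed, the integrand has bounded variation if $\omega\neq1$,
and is monotone with a logarithmic singularity if $\omega=1$. The sum of these $m$
expressions is $\big(\Li(e^{-ku})-\Li(1)\big)/(km^2h)$.
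\end{proof}

Take $m=1$. For some integer $l$, the polynomial $h^{-l}Q(e^{-h},y)$ tends to a nonzero
polynomial in $y$. The terms of the sum are nonnegative, so it is at least as large as any
one term. We may choose that term with $u$ arbitrarily close to a maximum of $V$ and with
$e^{-u}$ away from the zeros of the limiting polynomial. Lemma~\ref{size} also gives the
matching upper bound. Therefore
\begin{equation}\label{cV}
 \pi^2c/6=V_*-V(0).
\end{equation}
Since $c>0$, some $\mu_k$ is nonzero, and $V_*$ is attained only at finitely many points
$u_0$, all positive. Call the numbers $z=e^{-u_0}$ the \emph{peaks}. The equation
$V'(u_0)=0$ reads
\begin{equation}\label{peak}
 z^{2b}\prod_k(1-z^k)^{\mu_k}=1,
\end{equation}
so the peaks are algebraic. By (\ref{cV}) and (\ref{peak}), every peak satisfies
\begin{equation}\label{ladder}
 \frac{\pi^2c}6=\sum_k\frac{\mu_k}k\Big(\Lambda(z^k)-\frac{\pi^2}6\Big).
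\end{equation}

For a peak $z$ put $w=z^g$ and
\[ \xi_z=\sum_{\mu_k\ne0}\frac{2Ng\mu_k}{k}\,[w^{k/g}]. \]
The coefficients are integers. The image of $\xi_z$ in $\bigwedge^2\Q(w)^\times$ is
$2N\,w\wedge C(w)$. Both $z^g=w$ and $z^{-2b}=C(w)$ lie in $\Q(w)$, so both are powers of the
element $z^{\gcd(g,2b)}$ of $\Q(w)$. The image therefore vanishes, and $\xi_z\in B(\Q(w))$.

\subsection{The series near a root of unity}
Write $\phi-Q_0=\Pi\cdot\Sigma$, where
$\Pi(q)=\prod_i(q^{a_i};q^{k_i})_\infty^{\,\epsilon_i}$ and
\[ \Sigma(q)=\sum_{j=0}^\infty q^{bj^2+b'j}\,Q(q,q^j)
   \prod_i(q^{a_i+k_ij};q^{k_i})_\infty^{-\epsilon_i}. \]
The function $\Pi$ is of modular type with central charge $-6V(0)/\pi^2$. Since $c>0$, the
term $Q_0$ is negligible. So $\Sigma$ is of modular type with central charge $6V_*/\pi^2$.

\begin{lem}\label{expansion}
There are a number field $L\subset\C$ containing the peaks, a positive integer $M$, and a
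finite set $\Omega\subset\R$ such that the following holds for every prime
$m\equiv1\pmod M$. With $\zeta=\zeta_m$, the function $e^{-V_*/(m^2h)}\Sigma(\zeta e^{-h})$
has an asymptotic expansion to all orders in powers of $h^{1/M}$. Each coefficient is a
finite sum of numbers $\beta\,\omega\,\delta_z$, where $z$ is a peak, $\omega\in\Omega$,
$\beta\in L(\zeta,z^{1/m},m^{1/M})$, and
\[ \delta_z=\prod_{\mu_k\neq0}D_{\zeta^k}(z^{k/m})^{\mu_k/m}. \]
\end{lem}

\begin{proof}
Let $M$ be a multiple of every $2k_i$. Let $L$ contain $\sqrt z$ and
$(1-z^{k_i})^{1/(2k_i)}$ for every peak $z$ and every $i$. Put $u=mjh$ and
$y=e^{-jh}=e^{-u/m}$. By Lemma~\ref{size}, we may insert in $\Sigma$ a smooth cutoff in $u$
which equals $1$ near the maxima of $V$ and has small support. The error is exponentially
smaller than $e^{V_*/(m^2h)}$.

Fix a peak $z=e^{-u_0}$ and a residue class $j\equiv j_0\pmod m$, with $0\leqq j_0<m$. For
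$(a,k)=(a_i,k_i)$, put $\eta=\zeta^k$ and choose $s\geqq0$ with $ks\equiv a\pmod m$. Then
$q^{a+kj}=\eta^{s+j_0}y^ke^{-ah}$. By (\ref{shift}) and (\ref{qfac}),
\[ (q^{a+kj};q^k)_\infty\sim\exp\Big(-\frac{\Li(e^{-ku})}{km^2h}\Big)
 \frac{(1-e^{-ku})^{\frac12+\frac{ks-a}{km}+\frac{j_0}m}}
      {(y^k;\eta)_{s+j_0}\,D_\eta(y^k)^{1/m}}\,(1+\cdots). \]
Since $m$ is odd, $q^{bj^2+b'j}=\zeta^{bj_0^2+b'j_0}e^{-bu^2/(m^2h)}y^{b'}$. Thus the summand
has a uniform expansion
\[ e^{V(u)/(m^2h)}\,E(u)\sum_{l\geqq l_0}T_l(y)h^l. \]
Here the $T_l$ and the logarithmic derivative $E'/E$ lie in $\Q(\zeta)(y)$ and are regular
for $0<y<1$.

We claim that $E(u_0)\in\delta_z\,L(\zeta,z^{1/m})$. At $u=u_0$ we have $y=z^{1/m}$, and
$y^{b'}\in L(z^{1/m})$ because $\sqrt z\in L$. The exponent $\frac12+\frac{ks-a}{km}$ lies in
$\frac1{2k}\Z$, so it contributes an element of $L$. The exponents $j_0/m$ contribute
\[ \prod_i(1-z^{k_i})^{-\epsilon_ij_0/m}=(z^{1/m})^{2bj_0}, \]
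by (\ref{peak}). The factors $D_\eta$ contribute $\delta_z$. This proves the claim. It
follows that all Taylor coefficients of $E\,T_l$ at $u_0$ lie in
$\delta_z\,L(\zeta,z^{1/m})$.

As $j$ runs over its residue class, $u$ runs over a progression with difference $m^2h$.
Apply Poisson summation. The $\nu$th Fourier integral has exponent
$(V(u)-V_*-2\pi i\nu u)/(m^2h)$. Its real part is nonpositive, and for $\nu\neq0$ it has no
stationary point. Integration by parts then bounds the integral by $O((h/|\nu|)^J)$ for
every $J$. So, to all orders, the sum equals $(m^2h)^{-1}$ times the integral over $u$.

Finally we use Laplace's method. The derivatives of $V$ of positive order at $u_0$ lie in
$\Q(z)$. Hence $V(u)=V_*-\gamma t^{2\lambda}$, where $\lambda\geqq1$, $0<\gamma\in\Q(z)$, and
$u-u_0=t+\cdots\in\Q(z)[[t]]$. Neither $\lambda$ nor $\gamma$ depends on $m$. The odd moments
vanish, and for even $l$
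\[ \int_{-\infty}^\infty t^le^{-\gamma t^{2\lambda}/(m^2h)}\,dt
 =\frac1\lambda\,\Gamma\Big(\frac{l+1}{2\lambda}\Big)
  \Big(\frac{m^2h}\gamma\Big)^{\frac{l+1}{2\lambda}}. \]
Enlarge $M$ so that $2\lambda\mid M$ for every peak. Let $\Omega$ consist of the numbers
$\Gamma(l/2\lambda)\gamma^{-l/2\lambda}$ with $0<l<2\lambda$, for all peaks. The lemma follows.
\end{proof}

\subsection{Torsion}
\begin{lem}\label{torsion}
For at least one peak $z$, the element $\xi_z\in B(\Q(z^g))$ has finite order.
\end{lem}

\begin{proof}
Let $A$ and $\rho_m$ be given by Conditions~\ref{cond} for $\Sigma$. Choose one $M$,
divisible by $4$, which serves both there and in Lemma~\ref{expansion}. Choose a
$\overline\Q$-linear map $\psi:\C\to\overline\Q$ with $\psi(A)=1$, and enlarge $L$ to
contain $\psi(\Omega)$. All of these choices are independent of $m$.

Let $m\equiv1\pmod M$ be a large prime, let $\zeta=\zeta_m$, and put
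\[ H_0=L\big(\zeta_{m^2},(L^\times)^{1/m}\big),\qquad H=H_0(\zeta_M,m^{1/M}). \]
The number $A\rho_m$ is the first nonzero coefficient of the expansion in
Lemma~\ref{expansion}. Applying $\psi$ gives
\[ \rho_m=\sum_z\beta_z\delta_z\qquad\text{with }\beta_z\in H\text{ and }0\ne\rho_m\in H. \]
Each $\delta_z^m$ lies in $H$. So if $\delta_z\notin H$, its trace to $H$ from any finite
extension containing it is zero. Taking traces, we find that $\delta_z\in H$ for some $z$.

Now $D_{\zeta^k}(x)^k=\prod_t(1-\zeta^{kt}x)^{kt}$ equals $D_\zeta(x)$ up to an $m$th power
in $\Q(\zeta,x)$. Therefore, up to $m$th powers in $H$,
\[ \prod_kD_\zeta(z^{k/m})^{2Ng\mu_k/k}\equiv\delta_z^{2Ngm}\equiv1. \]
Also $D_\zeta(1)$ is an $m$th power in $H$, by (\ref{D1}). Hence $\mathcal R(\xi_z)$ is an
$m$th power in $H$. Since $[H:H_0]\leqq M^2<m$, it is already an $m$th power in $H_0$.

By Kummer theory, $\mathcal R(\xi_z)$ lies in the subgroup generated by $L^\times$ and
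$\zeta$. The group $(\Z/m\Z)^\times$ acts on these by the characters $1$ and $\chi$, and on
$\mathcal R(\xi_z)$ by $\chi^{-1}$. For $m>3$ the three characters are distinct. So
$\mathcal R(\xi_z)$ is trivial, and $\xi_z\in mB(L)$.

There are finitely many peaks, so one of them occurs for infinitely many $m$. The Structure
Theorem now shows that $\xi_z$ has finite order in $B(L)$, and hence in $B(\Q(z^g))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{link}]
Take $z$ from Lemma~\ref{torsion}, and let $w=z^g$. The equation for $w$ is (\ref{peak}). By
(\ref{ladder}), the Rogers dilogarithm of $\xi_z$ is $2Ngc\cdot\pi^2/6$ modulo
$\frac{\pi^2}6\Z$. So $n$ divides the order of $\xi_z$, and some multiple $\xi$ of $\xi_z$ has
order exactly $n$. Observation~\ref{tors} gives $F_n\subset\Q(w)$.

Suppose that $w$ were conjugate to $1/w$ over $F_n$. Then $w\mapsto1/w$ would define an
automorphism of $\Q(w)$ over $F_n$, and this automorphism would fix $\xi$. It also sends
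$\xi$ to $-\xi$, because $[1/X]=-[X]$. This is impossible for odd $n>1$.
\end{proof}

\subsection{A Detailed Example}\label{example}
Identity (61) on Slater's list, due to Rogers, is
\[ \sum_{j=0}^\infty\frac{q^{j^2}}{(q;q^2)_j(q;q)_j}
   =\frac{(q^6,q^8,q^{14};q^{14})_\infty}{(q;q)_\infty}. \]
Here $g=1$, $N=2$, $c=11/14$ and $n=7$. Equation (\ref{peak}) is $w^2=(1-w)(1-w^2)$. For
$x=1/w$ it becomes
\begin{equation}\label{cubic}
 x^3-x^2-2x+1=0.
\end{equation}
Thus $x=2\cos(\pi/7)$ and $\Q(w)=F_7$, as Theorem~\ref{link} requires.

The same number governs the finite form of the identity. The polynomials
of~\cite[eqn.~(3.61)]{sills} satisfy $P_j=P_{j-1}+(q+q^{j-1})P_{j-2}-qP_{j-3}$, and
(\ref{cubic}) is the characteristic equation of this recurrence at $q=1$. Modulo $7$ the
cubic is $(x+2)^3$. The next section begins with this kind of collapse.

\section{Counting Zeros and Poles}\label{count}
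Fix $w$ and $n>1$ as in Theorem~\ref{link}. Put $x=1/w>1$, $F=F_n$ and $f=[F:\Q]$. Let $Z$ be
the set of zeros and poles of $C$ in $\C$. It consists of $N$th roots of unity.

Let $\Phi_k$ be the $k$th cyclotomic polynomial, so that
$|\Phi_k(w)|=w^{\deg\Phi_k}\Phi_k(x)$. Taking logarithms in $w^{2b/g}C(w)=1$ gives a rational
linear relation among $\log x$ and the $\log\Phi_k(x)$. Multiply it by a positive number to
make the coefficients integers with greatest common divisor $1$. The result is
\begin{equation}\label{R}
 R(x)=1,\qquad R(y)=y^{\nu_0}\prod_{\zeta\in Z}(y-\zeta)^{\nu_\zeta}\in\Q(y).
\end{equation}
Here $\nu_\zeta$ is positive at the zeros of $C$ and negative at its poles. The sum of all the
exponents is a positive multiple of $-2b/g$. So $R=R_1/R_2$ with $R_1,R_2\in\Z[y]$ monic,
coprime, and of different degrees. In particular, $x$ is an algebraic integer.

Let $P$ be the monic minimal polynomial of $x$ over $F$, and let $d=\deg P$. Then
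$[\Q(x):\Q]=fd$. Fix a prime $p$ with $p^a\,\|\,n$, $a\geqq1$, and put $e=p^{a-1}(p-1)/2$.
This is the ramification index of $p$ in $F$, and $e\geqq2$.

\subsection{A lower bound}
We use a logarithmic derivative, as in the Mason-Stothers theorem~\cite{stothers}.

\begin{prop}\label{lower}
$|Z|\geqq fd\,(1-1/e)$.
\end{prop}

\begin{proof}
Every prime of $\Q(x)$ above $p$ has ramification index divisible by $e$. So the minimal
polynomial of $x$ over $\Q$ reduces modulo $p$ to an $e$th power $Y^e$, with $\deg Y=fd/e$.
Thus $Y^e$ divides $R_1-R_2$ modulo $p$.

Since $p\nmid N$, the points of $Z\cup\{0\}$ stay distinct modulo a prime above $p$. Hence
$R_1$ and $R_2$ stay coprime, and neither vanishes at a root of $Y$. At a root of $Y$ of
multiplicity $l$, the reduction of $R-1$ vanishes to order at least $el$. So the reduction of
\[ \frac{R'(y)}{R(y)}=\frac{\nu_0}y+\sum_{\zeta\in Z}\frac{\nu_\zeta}{y-\zeta}
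   =\frac{T(y)}{y\prod_{\zeta\in Z}(y-\zeta)} \]
vanishes there to order at least $el-1\geqq(e-1)l$. Therefore $Y^{e-1}$ divides $T$ modulo
$p$. The residues $\nu_0,\nu_\zeta$ are not all divisible by $p$, so $T\not\equiv0$. Since
$\deg T\leqq|Z|$, the result follows.
\end{proof}

\subsection{An upper bound}
We shall construct a nonconstant rational function of small degree which equals $1$ on $Z$.
Two ingredients have precedents. Smyth~\cite{smyth} studied the quotient of a polynomial by
its reciprocal. Beukers and Smyth~\cite{bs} counted cyclotomic points on a curve by
intersecting it with Galois conjugates of itself.

Let $G=\Gal(F/\Q)$ and $K=F(\zeta_N)$. Write $\sigma_l\in G$ for the automorphism induced by
$\zeta_n\mapsto\zeta_n^l$. Since $n$ is prime to $N$,
\[ \cG=\Gal(K/\Q)=G\times(\Z/N\Z)^\times, \]
and complex conjugation is $(1,-1)$. For a prime $\ell\mid N$, let $N_\ell$ be the largest
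divisor of $N$ prime to $\ell$. The decomposition group of $\ell$ is
\begin{equation}\label{decomp}
 \cG_\ell=\{(\sigma_\ell^t,a)\in\cG:\ t\in\Z,\ a\equiv\ell^t\ (\mathrm{mod}\ N_\ell)\}.
\end{equation}
Say that $\alpha\in K^\times$ is a \emph{unit above $\ell$} if its valuation is zero at every
prime above $\ell$. This property is preserved by $\cG$. If $\gamma\in\cG_\ell$, then
$\gamma(\alpha)/\alpha$ has this property for every $\alpha\in K^\times$.

Let $\sigma\neq1$ be any element of the inertia group of $p$ in $G$. Let superscripts denote
the action on coefficients, and define
\[ U(y)=\frac{P(y)}{P(1/y)},\qquad
   W(y)=\frac{U^\sigma(y)}{U(y)}=\frac{P^\sigma(y)\cdot y^dP(1/y)}{P(y)\cdot y^dP^\sigma(1/y)}. \]
No conjugate of $x$ is a root of unity, so both functions are finite and nonzero at all roots
of unity.

\begin{lem}\label{nonconst}
The function $W$ is not constant, and $\deg W\leqq2d$.
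\end{lem}

\begin{proof}
The bound on the degree is clear. If $P^\sigma=P$, then $x$ would have degree at most $d$
over a proper subfield of $F$, contrary to $[\Q(x):\Q]=fd$. So $P^\sigma(x)\neq0$. By
Theorem~\ref{link}, $P(1/x)\neq0$. Hence $W$ has a pole at $x$.
\end{proof}

Let $\mathcal A$ be the group of $\alpha\in K^\times$ such that $\alpha\bar\alpha=1$ and
$\alpha\equiv1$ modulo every prime above $p$. It is stable under $\cG$.

\begin{lem}\label{kron}
The only algebraic unit in $\mathcal A$ is $1$.
\end{lem}

\begin{proof}
Since $K$ is abelian, all conjugates of such a unit have absolute value $1$. By Kronecker's
theorem it is a root of unity. The field $K$ is fixed by the automorphism
$\zeta_n\mapsto\zeta_n^{-1}$, $\zeta_N\mapsto\zeta_N$, so it does not contain $\zeta_p$. A root
of unity of order prime to $p$ which is congruent to $1$ at a prime above $p$ equals $1$.
\end{proof}

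Say that $\zeta\in Z$ is \emph{linked at} a prime $\ell$ if there is an $\eta\in Z$ such that
$\nu_\zeta\nu_\eta<0$ and the order of $\zeta/\eta$ is a power of $\ell$. This forces
$\ell\mid N$. If, in addition, the order of $\zeta^2$ is not a power of $\ell$, say that $\zeta$
is \emph{exceptional at} $\ell$. (We count $1$ as a power of $\ell$.) Let $s$ be the number of
points of $Z$ which are exceptional at some prime.

\begin{lem}\label{units}
Let $\zeta\in Z$. If $\zeta$ is not exceptional at $\ell$, then $U(\zeta)$ and $W(\zeta)$ are
units above $\ell$. In all cases $W(\zeta)\in\mathcal A$.
\end{lem}

\begin{proof}
Let $v$ be a valuation of $\overline\Q$ above $\ell$, and suppose that $v(P(\zeta))>0$. Then
$v(x'-\zeta)>0$ for some root $x'$ of $P$, and so $v(x')=0$. Since $R(x')=1$,
\[ \sum_{\eta\in Z}\nu_\eta\,v(x'-\eta)=0. \]
All the valuations in this sum are nonnegative. Hence $v(x'-\eta)>0$ for some $\eta$ with
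$\nu_\zeta\nu_\eta<0$. Then $v(\zeta-\eta)>0$, so $\zeta$ is linked at $\ell$.

If $\zeta$ is not linked at $\ell$, neither is $1/\zeta$. Both $P(\zeta)$ and $P(1/\zeta)$ are
then units above $\ell$. Suppose instead that $\zeta$ is linked but not exceptional at $\ell$.
Then one of $\pm\zeta$ has $\ell$-power order. Choose $a\equiv1\pmod{N_\ell}$ with
$a\equiv-1\pmod{N/N_\ell}$. The element $\gamma=(1,a)$ lies in $\cG_\ell$ and sends $\zeta$ to
$1/\zeta$. So $U(\zeta)=P(\zeta)/\gamma(P(\zeta))$ is again a unit above $\ell$.

Finally, $W(\zeta)$ is the quotient of $(\sigma,1)(U(\zeta))$ by $U(\zeta)$. It is therefore a
unit above $\ell$ whenever $U(\zeta)$ is. Since $P$ is real, $|U(\zeta)|=|U^\sigma(\zeta)|=1$.
Since $p\nmid N$, the number $U(\zeta)$ is a unit above $p$, and $(\sigma,1)$ lies in the
inertia group of $p$. Thus $W(\zeta)\equiv1$ at every prime above $p$.
\end{proof}

\begin{prop}\label{upper}
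$|Z|\leqq2d+s$.
\end{prop}

\begin{proof}
If $\zeta\in Z$ is exceptional at no prime, then $W(\zeta)=1$ by Lemmas~\ref{kron}
and~\ref{units}. By Lemma~\ref{nonconst}, this equation has at most $2d$ solutions.
\end{proof}

In the example of \S\ref{example} we have $Z=\{1,-1\}$, $f=e=3$, $d=1$ and $s=0$. So equality
holds in both Proposition~\ref{lower} and Proposition~\ref{upper}.

\subsection{Removing the exceptional primes}
At the cost of a larger degree, we can obtain a bound which does not involve $s$.

\begin{prop}\label{operators}
Let $t\geqq0$, and let $\gamma_i=(\tau_i,a_i)\in\cG$ for $1\leqq i\leqq t$, where the $a_i$ are
integers with $|a_i|\geqq2$. Suppose that for each prime $\ell\mid N$, either some $\gamma_i$
lies in $\cG_\ell$, or $W(\zeta)$ is a unit above $\ell$ for every $\zeta\in Z$. Then
\[ f\Big(1-\frac1e\Big)\leqq\frac{|Z|}d\leqq2\prod_{i=1}^t(|a_i|+1). \]
\end{prop}

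\begin{proof}
The first inequality is Proposition~\ref{lower}. Put $W_0=W$ and
\[ W_i(y)=W_{i-1}^{\tau_i}(y^{a_i})/W_{i-1}(y). \]
The numerator has degree $|a_i|\deg W_{i-1}$ as a rational function, so
\[ (|a_i|-1)\deg W_{i-1}\leqq\deg W_i\leqq(|a_i|+1)\deg W_{i-1}. \]
Thus $W_t$ is nonconstant, of degree at most $2d\prod(|a_i|+1)$.

For $\zeta\in Z$ we have $W_i(\zeta)=\gamma_i(W_{i-1}(\zeta))/W_{i-1}(\zeta)$. This lies in
$\mathcal A$. It is a unit above $\ell$ if $W_{i-1}(\zeta)$ is one, or if
$\gamma_i\in\cG_\ell$. By Lemma~\ref{units}, $W(\zeta)$ is a unit above every $\ell\nmid N$.
Hence $W_t(\zeta)$ is a unit, and Lemma~\ref{kron} gives $W_t(\zeta)=1$. Therefore
$|Z|\leqq\deg W_t$.
\end{proof}

\section{Proof of the Main Theorem}\label{proofs}
By Proposition~\ref{examples}, $\phi$ is of modular type. We may assume that $n>1$. The
results of \S\ref{count} apply to $n$ and to each of its divisors greater than $1$.

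\subsection{Part (i)}
Suppose that $\zeta$ is linked to $\eta$ at $\ell$. One of them is a zero of $C$ and the other
is a pole, so one of them is $\pm1$. Then $\zeta^2$ has $\ell$-power order. Thus $s=0$, and
Propositions~\ref{lower} and~\ref{upper} give
\[ f(1-1/e)\leqq2 \]
for every prime $p\mid n$. Since $f\geqq e$, we get $e\leqq3$, so $p^a$ is $5$ or $7$. If
$n=35$, then $p=7$ gives $f=6$ and $e=3$, which violates the inequality. \qed

\medskip
The same two propositions, applied to a prime factor of $n$, give a bound which needs no
hypothesis on $C$.

\begin{thm}
In the setting of Theorem~\textup{\ref{main}}, every prime factor $p$ of $n$ satisfies
$p\leqq2s+7$.
\end{thm}

\begin{proof}
Here $f=e=(p-1)/2$, so $(e-3)d\leqq s$.
\end{proof}

\subsection{Part (ii)}
Let $p\geqq11$ divide $n$, and work with $F=F_p$. Then $G=(\Z/p\Z)^\times/\{\pm1\}$ has order
$f=e=(p-1)/2\geqq5$, and any $\sigma\neq1$ may be used to define $W$. In \S\ref{count} we used
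only that $N$ is prime to $n$ and that $Z$ consists of $N$th roots of unity. So we may assume
that $\alpha,\beta\geqq1$.

The number $2$ is a primitive root modulo $3^\beta$. Every integer congruent to $3$ modulo $8$
is a power of $3$ modulo $2^\alpha$. By (\ref{decomp}), each of $\cG_2$ and $\cG_3$ therefore
contains an element with second component $-5$. Proposition~\ref{operators} gives
$e-1\leqq72$, so $p\leqq147$.

For $\ell=2,3$ let $G_\ell=\{\tau\in G:(\tau,1)\in\cG_\ell\}$. If $\sigma\in G_\ell$, then every
$W(\zeta)$ is a unit above $\ell$. By (\ref{decomp}),
\[ \sigma_4^{3^{\beta-1}}\in G_2,\qquad\sigma_3^{2^\alpha}\in G_3. \]

We claim that $G_2$ and $G_3$ are not both trivial. If $G_3$ is trivial, the order of $3$
modulo $p$ is a power of $2$. It divides $32$, because $p\leqq147$ and neither $65$ nor $129$
is prime. The prime factorization
\[ 3^{32}-1=2^7\cdot5\cdot17\cdot41\cdot193\cdot21523361 \]
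leaves $p=17$ and $p=41$. In these cases $\sigma_4$ has order $2$ and $5$ respectively, so
$G_2$ is not trivial. This proves the claim.

Choose $\sigma\neq1$ in $G_2$ or $G_3$. Only one $\gamma_i$ is now needed in
Proposition~\ref{operators}. Hence $e-1\leqq12$, and $p\in\{11,13,17,19,23\}$.

In each case below, we choose $\sigma$ so that every $W(\zeta)$ is a unit above both $2$
and $3$. Proposition~\ref{operators} with $t=0$ then gives the contradiction $e\leqq3$.
\begin{itemize}
\item $p=11$ or $23$. The group $G$ has prime order at least $5$, and
$\sigma_3,\sigma_4\neq1$. So $G_2=G_3=G$, and any $\sigma\neq1$ will do.
\item $p=19$. Here $|G|=9$, so $\sigma=\sigma_3$ lies in $G_3$. Taking $t=3^{\beta+1}$ in
(\ref{decomp}) shows that complex conjugation lies in $\cG_2$. Thus
$U(\zeta)=P(\zeta)/\overline{P(\zeta)}$ is already a unit above $2$.
\item $p=13$ and $\beta=1$. The element $\sigma=\sigma_4=\sigma_3^{-1}$ has order $3$, so it
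lies in $G_2\cap G_3$.
\item $p=17$ and $\alpha\leqq4$. The element $\sigma=\sigma_4=\sigma_3^4$ has order $2$, so it
lies in $G_2$. It lies in $G_3$ because $3^4\equiv1\pmod{16}$.
\end{itemize}
Only the two cases named in the theorem remain. \qed

\subsection{Part (iii)}
Let $\cP$ be the set of primes dividing $N$, and put
\[ l=2\prod_{\ell\in\cP}(\ell-1),\qquad a_\cP=1+\prod_{\ell\in\cP}\ell\,(\ell^l-1). \]
Then $a_\cP\geqq2$ is prime to $N$. Fix $\ell\in\cP$, and let $\ell'\in\cP$ be another prime.
Let ${\ell'}^{v}$ be the exact power of $\ell'$ dividing $\ell^l-1$. Then $v\geqq1$, and
$v\geqq2$ if $\ell'=2$. So, modulo any higher power of $\ell'$, the number $\ell^l$ generates
the group of all classes congruent to $1$ modulo ${\ell'}^{v}$. This group contains $a_\cP$,
and its order is a power of $\ell'$.

These orders are coprime for different $\ell'$. By the Chinese remainder theorem, $a_\cP$ is a
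power of $\ell$ modulo $N_\ell$. So every $\cG_\ell$ contains an element with second component
$a_\cP$. Since $e\geqq2$, Proposition~\ref{operators} gives $f\leqq4(a_\cP+1)^{|\cP|}$.

For $p\geqq5$ we have $p^a\leqq\big(p^{a-1}(p-1)/2\big)^3$. Therefore
\[ n\leqq f^3\leqq64\,(a_\cP+1)^{3|\cP|}. \]
This completes the proof of Theorem~\ref{main}. \qed

\begin{proof}[Proof of Corollary~\ref{cor}]
Let $p\geqq5$ divide $M$ but none of the bases. Then $p\nmid6gN$, and $p$ divides the
denominator of $c=1-3/M>0$. So $p\mid n$. The first statement follows from (i) and (ii), and
the second from (iii).
\end{proof}

\section{Further Consequences and Open Cases}\label{remarks}

\subsection{Other products and mock theta functions}
The proof of Corollary~\ref{cor} uses only the central charge. It applies equally to the
quintuple products
\[ \frac{(q^i,q^{M-i},q^M;q^M)_\infty\,(q^{M-2i},q^{M+2i};q^{2M})_\infty}{(q;q)_\infty}, \]
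which have $c=1-4/M$. It also applies when $1/(q;q)_\infty$ is replaced by
$1/(q^2;q^2)_\infty$, $(-q;q)_\infty/(q;q)_\infty$ or $(-q;q^2)_\infty/(q^2;q^2)_\infty$.

Ramanujan's fifth and seventh order mock theta functions
\[ \sum_{j=0}^\infty\frac{q^{2j^2}}{(q;q^2)_j}\qquad\text{and}\qquad
   \sum_{j=0}^\infty\frac{q^{j^2}}{(q^{j+1};q)_j} \]
satisfy the hypothesis of (i), with $c=1/5$ and $c=1/7$. Mock theta functions of higher prime
order are discussed in~\cite{bourbaki}. By Theorem~\ref{main}, a mock theta function whose
central charge is positive and has a prime $p\geqq11$ in its denominator has no series of this
kind with bases prime to $p$.

\subsection{The hypotheses}
\begin{obs}
Primes dividing the bases must be set aside. Replacing $q$ by $q^{11}$ in a Rogers-Ramanujan
identity gives $c=2/55$. We make no claim about representations of (\ref{gordon}) for $M=11$
by series with a base divisible by $11$.
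\end{obs}

\begin{obs}
Some restriction on cancellation is needed. Jacobi's triple product identity gives
\[ \sum_{j=0}^\infty(-1)^jq^{j(11j+9)/2}(1-q^{2j+1})=(q,q^{10},q^{11};q^{11})_\infty, \]
with $c=-3/11$. Our theorem reaches an alternating series only when it can be made positive,
for instance by $q\to-q$.
\end{obs}

We have not proved that $n\in\{1,5,7\}$ for arbitrary $C$, although we know of no
counterexample. The only obstacle is the presence of exceptional points, where $W(\zeta)$ may
fail to be a unit. When $N=2^\alpha3^\beta$, the primes left undecided are $13$ and $17$.

\appendix
\section{The Data for Slater's List}
We use the numbering of~\cite{slater} and the forms given in~\cite[Appendix]{sills}. Identity
(1) is the pentagonal number theorem, and (24) and (30) have no quadratic exponent. Every other
series on the list is a positive one-fold series, possibly after $q$ is replaced by $-q$. In
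each case, inspection shows that $C(y)$ is a product of integer powers of $1-y$ and $1+y$,
multiplied by one of
\[ 1,\qquad1+y^2,\qquad1+y+y^2. \]
So all poles lie in $\{1,-1\}$, as required in Theorem~\ref{main}(i). A few identities, such as
(40)--(42), have $c=0$, and there the conclusion is trivial. Some representative cases follow.

\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{cccccc}
\hline
Identity & $g$ & $N$ & $C(y)$ & $c$ & $n$\\
\hline
(18) & 1 & 1 & $(1-y)^{-1}$ & $2/5$ & 5\\
(33) & 2 & 2 & $(1-y)^{-1}(1+y)^{-2}$ & $1/14$ & 7\\
(37) & 1 & 4 & $(1+y^2)(1-y)^{-2}(1+y)^{-1}$ & $9/8$ & 1\\
(61) & 1 & 2 & $(1-y)^{-2}(1+y)^{-1}$ & $11/14$ & 7\\
(79) & 2 & 1 & $(1-y)^{-2}$ & $3/5$ & 5\\
(92) & 1 & 6 & $(1+y+y^2)(1-y^2)^{-2}$ & $8/9$ & 1\\
(117) & 2 & 2 & $(1-y)^{-2}(1+y)^{-1}$ & $13/28$ & 7\\
\hline
\end{tabular}
\end{center}

\end{document}
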